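# Ramsey's theorem for pairs does not imply the tree pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ in which the tree pigeonhole principle $\mathsf{TT}^1$ fails. The pigeonhole principle for the rationals and the Erdős–Rado theorem $\eta\to(\aleph_0,\eta)^2$ fail in the same model. We also show that $\mathsf{WKL}_0+\mathsf{CAC}$ does not prove bounded Ramsey's theorem for pairs, answering two questions of Le Houérou and Patey.

## 1. Introduction

We work over $\mathsf{RCA}_0$. The following principles follow from $\mathsf I\Sigma^0_2$ and imply $\mathsf B\Sigma^0_2$.

- $\mathsf{TT}^1$ [5]: every finite coloring of $2^{<\mathbb N}$ has a monochromatic subset isomorphic to $2^{<\mathbb N}$ under the prefix order.
- $(\eta)^1_{<\infty}$ [8]: every finite coloring of $\mathbb Q$ has a monochromatic densely ordered subset.
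- $\mathsf{BRT}^2_2$ (Frittaion; see [10]): every graph on $\mathbb N$ with cliques of bounded size has an infinite independent set.

**Known results.** None of the three follows from $\mathsf B\Sigma^0_2$. This is due, respectively, to Corduan, Groszek and Mileti [6], Frittaion and Patey [8], and Le Houérou and Patey [10]. Chong, Li, Wang and Yang [2] showed that $\mathsf{TT}^1$ does not imply $\mathsf I\Sigma^0_2$. In 2026, Hwang [9] proved that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, and Patey [15] proved the same for $\mathsf{TT}^1$.

Whether $\mathsf{RT}^2_2$ implies $\mathsf{TT}^1$ is recorded as open by Chong, Wang and Yang [4]. The two usual separation methods cannot decide it: $\mathsf{TT}^1$ holds in every $\omega$-model, and the two principles have the same $\Pi^1_1$ consequences.

The closest known separations concern stronger statements. Patey [14] showed that $\mathsf{WKL}_0+\mathsf{RT}^2_2$ does not prove the tree theorem for pairs. Frittaion and Patey [8] studied the Erdős–Rado theorem $(\aleph_0,\eta)^2$, which says that every coloring $[\mathbb Q]^2\to2$ has an infinite 0-homogeneous set or a dense 1-homogeneous set. They showed that it is not computably reducible to Ramsey's theorem for pairs, and left the separation over $\mathsf{RCA}_0$ open.

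**Theorem A.** There is a model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ in which $\mathsf{TT}^1$, $(\eta)^1_{<\infty}$ and $(\aleph_0,\eta)^2$ all fail.

Le Houérou and Patey [10] proved that the ascending descending sequence principle does not imply $\mathsf{BRT}^2_2$, and asked three questions. The first, on conservation, is answered by Hwang's theorem. The others ask whether $\mathsf{BRT}^2_2$ follows from $\mathsf{WKL}_0+\mathsf B\Sigma^0_2$, or from the chain-antichain principle $\mathsf{CAC}$. Both answers are negative.

**Theorem B.** $\mathsf{BRT}^2_2$ is not provable from $\mathsf{WKL}_0+\mathsf B\Sigma^0_2$ together with $\mathsf{RT}^2_2$ for graphs with no induced 5-cycle. In particular, $\mathsf{WKL}_0+\mathsf B\Sigma^0_2+\mathsf{CAC}\nvdash\mathsf{BRT}^2_2$.

**Method.** Our $\mathsf{TT}^1$-instance is built in $\omega$ blocks. At the end of each block it reveals generic colorings $\chi$ of some earlier levels of the tree. A monochromatic tree that has already branched through those levels would carry information about $\chi$. We add homogeneous sets while preserving two properties: computations converge early, and they carry no such information. The second property rests on a Borsuk–Ulam theorem.

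Several ideas have precedents. Suitably saturated models with a cofinal $\omega$-sequence come from Chong, Slaman and Yang [3]. Products of nonstandardly many colorings come from [6], and maximal trees of possible stems from [3, 11]. Conditions with many parts and common refinements of partitions come from Liu [12]. We do not use the conservation theorems.

## 2. The setting

Fix an $\aleph_1$-saturated model $N$ of true first-order arithmetic. "Finite" means coded in $N$, and $\omega$ is the set of standard numbers. All true statements of finite combinatorics hold in $N$.

Write $x\ll y$ if $F(x)<y$ for every standard total computable $F$. By saturation, every $x$ has such a $y$. Each of our two constructions produces a sequence $a_0\ll a_1\ll\cdots$ indexed by $\omega$, and takes place in the cut
$$M=\{x: x<a_i\text{ for some }i\in\omega\}.$$
This cut is closed under standard computable functions, and is proper by saturation. So overspill applies: an $N$-definable property of all sufficiently large elements of $M$ holds of some $v>M$.

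Computability for subsets of $M$ is interpreted in $M$, and indices may be nonstandard. By convention, a computation of $s$ steps queries only numbers below $s$ and writes at most $s$ symbols. Put $X'=\{e:\Phi_e^X(0)\text{ halts in }M\}$.

A set $X\subseteq M$ is *regular* if $X{\restriction}a$ is finite for all $a\in M$. By saturation, $X=\hat X\cap M$ for some finite $\hat X$. We use $\hat X$ in place of $X$ when numbers above $M$ are involved. Call $X$ *admissible* if $X$ and $X'$ are regular.

**Lemma 1.** If $X$ is admissible, then $(M,X)$ satisfies $\mathsf I\Sigma_1(X)$ and $\mathsf B\Sigma_2(X)$, and all $\Delta_2(X)$ sets are regular.

*Proof.* All $\Sigma_1(X)$ and $\Pi_1(X)$ relations are regular, which gives induction. Suppose that $\theta$ is $\Pi_1(X)$ and each $x<a$ has a $y\in M$ with $\theta(x,y)$. Every $v>M$ bounds witnesses for the finite relation $\hat\theta$, so the least such bound in $N$ lies in $M$. This proves collection. The last claim follows by bounding the witnesses for a $\Delta_2(X)$ set and its complement on an initial segment. ∎

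**Lemma 2.** Let $\mathcal C$ be a class of admissible sets, and let $\mathsf P_1,\mathsf P_2,\mathsf Q$ be problems with arithmetical notions of instance and solution. Suppose that:

1. whenever $X\in\mathcal C$ computes an instance of $\mathsf P_1$ or $\mathsf P_2$, some member of $\mathcal C$ computes both $X$ and a solution;
2. some $Z\in\mathcal C$ computes an instance of $\mathsf Q$ with no solution computable from a member of $\mathcal C$.

Then $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\mathsf P_1+\mathsf P_2+\neg\mathsf Q$ has a model.

*Proof.* Choose $Z=X_0\le_T X_1\le_T\cdots$ in $\mathcal C$ and countable sets $M_0\subseteq M_1\subseteq\cdots$, with $M_n$ elementary in $(M,X_0,\dots,X_n)$. By bookkeeping, arrange that every instance of $\mathsf P_1$ or $\mathsf P_2$ computed by $X_n$ with an index in $M_n$ has a solution computed by a later $X_m$. The union $M_\infty$ is elementary in each $(M,X_0,\dots,X_n)$. Equip it with the sets computable in it from some $X_n\cap M_\infty$. Lemma 1 and elementarity give the conclusion. ∎

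## 3. Cubes and generic colorings

Fix numbers $1\le\ell<h$ and $2^h<n_0<n_1<\dots<n_h$. Let $\Lambda$ be the set of sequences $\lambda=(\lambda_0<\dots<\lambda_\ell)$ from $\{1,\dots,h\}$. For $d\le\ell$, let $U_d$ be the group of tuples
$$u=(u_\lambda)_{\lambda\in\Lambda},\qquad u_\lambda:\{0,1\}^{n_{\lambda_d}}\to\mathbb F_2 .$$
We evaluate $u_\lambda$ on longer strings by truncation. Thus $U_0\subseteq\dots\subseteq U_\ell=:\Omega$. Put
$$w(n)=2^n\,n^{n^2+1}\,2^{4^n}.$$

A *$d$-cube* is a map $q:U_d\to\Omega$ for which there are exceptional sets
$$E_{\lambda,k}\subseteq\{0,1\}^{n_{\lambda_k}},\qquad |E_{\lambda,k}|\le w(n_{\lambda_{k-1}})\qquad(\lambda\in\Lambda,\ d<k\le\ell)$$
such that
$$q(u)_\lambda(\sigma)=q(0)_\lambda(\sigma)+u_\lambda(\sigma)$$
for all $u$, all $\lambda$, and all $\sigma$ of length $n_{\lambda_\ell}$ extending no member of $\bigcup_kE_{\lambda,k}$. A set *contains* a cube if it contains its range. The identity is an $\ell$-cube, and a $(d+1)$-cube restricts to a $d$-cube.

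We use the following standard form of the Borsuk–Ulam theorem (cf. [7]).

**Fact.** Let $J$ be a finite linearly ordered set, and let $\mathbb F_2^J$ act on $\prod_{j\in J}S^{D_j}$ by coordinatewise sign changes. Consider finitely many continuous real functions $g$ on this product, each with a nonempty $T_g\subseteq J$ such that
$$g(\gamma x)=(-1)^{\sum_{j\in T_g}\gamma_j}g(x).$$
If, for each $j$, at most $D_j$ of them have $\max T_g=j$, then they have a common zero.

Indeed, the functions form a section of a sum of line bundles over $\prod_j\mathbb{RP}^{D_j}$. Its top Stiefel–Whitney class is $\prod_g\sum_{j\in T_g}z_j$ in $\mathbb F_2[z_j:j\in J]/(z_j^{D_j+1})$. This class is nonzero, because its lexicographically leading monomial $\prod_g z_{\max T_g}$ survives in the quotient.

**Lemma 3.** Let $q$ be a $(d+1)$-cube. For $0\le t\le h$, let $f_t$ be a function on its range with at most $n_t^{n_t}$ values. Then the range of $q$ contains a $d$-cube $q'$ such that, for each $t$, the value $f_t(q'(u))$ depends only on $(u_\lambda:\lambda_d<t)$. In particular, $f_0\circ q'$ is constant.

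*Proof.* The statement is arithmetical, so it suffices to prove it for standard parameters.

Write $U_d=\mathbb F_2^J$, where $J$ consists of the pairs $j=(\lambda,\rho)$ with $|\rho|=n_{\lambda_d}$. Give $j$ the *weight* $\lambda_d$, and order $J$ so that weights do not decrease. Let $V_j$ consist of the pairs $(\lambda,\rho')$ with $\rho'$ an extension of $\rho$ of length $n_{\lambda_{d+1}}$. Then $U_{d+1}=\prod_j\mathbb F_2^{V_j}$. Put $D_j=w(n)/2^n$, where $n=n_{\lambda_d}$.

Identify $V_j$ with a set of real numbers, and $S^{D_j}$ with the unit sphere of the real polynomials of degree at most $D_j$. By compactness, there is $\varepsilon>0$ such that every $x_j\in S^{D_j}$ satisfies $|x_j(y)|<\varepsilon$ for at most $D_j$ points $y\in V_j$.

Let $\psi$ be $0$ on $(-\infty,-\varepsilon]$, $1$ on $[\varepsilon,\infty)$, and affine in between. For $x\in\prod_jS^{D_j}$, let $\mu_x$ be the product probability measure on $U_{d+1}$ in which coordinate $y\in V_j$ equals $1$ with probability $\psi(x_j(y))$.

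Put $\bar f_t=(f_0,\dots,f_t)\circ q$. For each value $c$ of $\bar f_t$, put $\pi_{t,c}(x)=\mu_x(\bar f_t=c)$. For each $T\subseteq J$ containing an element of weight at least $t$, define
$$g_{t,c,T}(x)=\sum_{\gamma\in\mathbb F_2^J}(-1)^{\sum_{j\in T}\gamma_j}\,\pi_{t,c}(\gamma x).$$
Count the functions with $\max T=j=(\lambda,\rho)$, writing $n=n_{\lambda_d}$. There are at most $n$ choices of $t$, at most $n^{n^2}$ choices of $c$, and at most $2^{|\Lambda|2^n}\le2^{4^n}$ choices of $T$. The total is at most $D_j$, so the Fact gives a common zero $x$. By Fourier inversion, $\pi_{t,c}(\gamma x)$ depends only on the coordinates of $\gamma$ of weight below $t$.

Recursively, let $c_t(\gamma)$ be the least value $c$ of $\bar f_t$ that satisfies $\pi_{t,c}(\gamma x)>0$ and, if $t>0$, extends $c_{t-1}(\gamma)$. It exists by additivity, and depends only on the coordinates of weight below $t$. Choose $u^\gamma$ of positive $\mu_{\gamma x}$-probability with $\bar f_h(u^\gamma)=c_h(\gamma)$, and set $q'(\gamma)=q(u^\gamma)$.

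If $y\in V_j$ and $|x_j(y)|\ge\varepsilon$, then $u^\gamma(y)=u^0(y)+\gamma_j$. For each $\lambda$, at most $w(n_{\lambda_d})$ points $y$ remain. Taking their strings as $E_{\lambda,d+1}$, and keeping the exceptional sets of $q$, shows that $q'$ is a $d$-cube. ∎

From now on $\ell$ and $h$ are standard, and we also fix nonstandard numbers
$$b_0\ll b_1\ll\dots\ll b_\ell\ll n_0\ll n_1\ll\dots\ll n_h .$$
Let $(p_e)$ be the usual effective list of primitive recursive functions, interpreted in $N$. An object is *$d$-definable from $z$* if it equals $p_e(z,n_0,\dots,n_h)$ for some $e\le b_d$. We will use this closure property:

$(*)$ Suppose that an object is obtained from $z,n_0,\dots,n_h$ by a standard primitive recursive procedure, which may call the $p_e$ with $e\le b_d$ and use parameters bounded by a standard computable function of $b_d$. Then it is $(d+1)$-definable from $z$.

This holds because an index is computable from $b_d$ and the parameters, and $b_d\ll b_{d+1}$.

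For $d<\ell$, let $\mathrm{Bad}_d(z)$ be the union of all subsets of $\Omega$ that are $d$-definable from $z$ and contain no $d$-cube. Call $\chi\in\Omega$ *$d$-generic over $z$* if $\chi\notin\mathrm{Bad}_d(z)$. This property gets stronger as $d$ increases. Moreover,
$$\mathrm{Bad}_d(z)\text{ contains no }(d+1)\text{-cube}.\tag{1}$$
Otherwise, apply Lemma 3 with $f_0$ giving the least index of a set in the union that contains the given point, and the other $f_t$ constant. One of these sets would then contain a $d$-cube. By (1), $d$-generics exist over every $z$.

Put $I_t=[n_{t-1},n_t)$ and $m_t=2^{4^{n_{t-1}}}$. A *configuration* is a finite object with a designated collection of sets. It *fits* a partition if each designated set lies within a cell.

**Lemma 4.** Let $\chi$ be $(d+2)$-generic over $z$. Let $\mathcal R$ be a finite family of configurations whose designated sets each lie in some $I_t$, and suppose that $(\mathcal R,K_1,\dots,K_h)$ is $d$-definable from $z$. Assume that every partition of $[n_0,n_h)$ with at most $K_t^{m_t}$ cells meeting each $I_t$ is fitted by a member of $\mathcal R$.

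Then every partition $\mathcal P$ with at most $K_t$ cells meeting each $I_t$ is fitted by some $R\in\mathcal R$ such that $\chi$ is $d$-generic over $(z,R)$.

*Proof.* Let $\Theta$ be the set of $\chi'\in\Omega$ for which there is a partition $\mathcal P_{\chi'}$, with at most $K_t$ cells meeting each $I_t$, such that $\chi'\in\mathrm{Bad}_d(z,R)$ for every $R\in\mathcal R$ fitting $\mathcal P_{\chi'}$. By $(*)$, $\Theta$ is $(d+1)$-definable from $z$.

If the conclusion fails, then $\chi\in\Theta$, so $\Theta$ contains a $(d+2)$-cube. Apply Lemma 3 with $f_0$ constant and $f_t(\chi')=\mathcal P_{\chi'}{\restriction}I_t$. We get a $(d+1)$-cube in $\Theta$ whose members induce at most $2^{|\Lambda|2^{n_{t-1}}}\le m_t$ different partitions of each $I_t$.

The common refinement of their partitions has at most $K_t^{m_t}$ cells meeting $I_t$, so some $R\in\mathcal R$ fits it. The whole cube then lies in $\mathrm{Bad}_d(z,R)$, contradicting (1). ∎

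## 4. The instance of $\mathsf{TT}^1$

Fix a nonstandard $\kappa$. We build a sequence of *rows* $z_y$, each a $\kappa$-tuple of numbers, and let $Z=\{\langle y,z_y\rangle:y\in M\}$. The first $n$ rows determine $Z{\restriction}n$. A computation *halts on* a sequence of $n$ rows if it halts in fewer than $n$ steps with that oracle.

At stage $i\in\omega$ we have a finite sequence of rows, and the columns below $i$ are *frozen*: each must take a specified constant value in all further rows. All extensions considered respect the frozen columns. We define *block $i$* as follows.

1. Put $\ell=i+1$ and $h=2^\ell(\ell+2)$. Choose $b_0\ll\dots\ll b_\ell\ll n_0$, where $b_0\gg$ a code for $\kappa$ and everything built so far. Put $a_i=b_0$.
2. For $t=1,\dots,h$ in turn, take a finite extension maximizing the number of $e\le b_\ell$ for which $\Phi_e(n_0,\dots,n_{t-1})$ halts on it. Choose $n_t\gg$ both its code and $n_{t-1}$, and extend to exactly $n_t$ rows.
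3. Choose $\chi\in\Omega$ that is $(\ell-1)$-generic over $Z{\restriction}n_h$. Freeze column $i$ at a code for the list $(\chi_\lambda)_{\lambda\in\Lambda}$.

We suppress the block index in the notation. A block is *late* if its $b_0$ is $\gg$ all the elements of $M$ fixed so far in the argument.

Define a $Z$-computable coloring of $2^{<M}$ with $2^{\kappa^2}$ colors. For $i,x<\kappa$, suppose that entry $i$ of row $|\sigma|$ codes a list whose $x$-th member is a map $\varphi:\{0,1\}^n\to\mathbb F_2$ with $n\le|\sigma|$. Then bit $(i,x)$ of the color of $\sigma$ is $\varphi(\sigma{\restriction}n)$. Otherwise that bit is $0$. Thus, in each block,
$$\text{for }|\sigma|\ge n_h,\text{ the color of }\sigma\text{ determines every }\chi_\lambda(\sigma).\tag{2}$$

**Definition.** Let $X$ be regular. Fix a block and $d<\ell$.

- A number $t\in\{1,\dots,h\}$ is *$d$-reflecting* for $X$ if, for all $e\le b_d$, whenever $\Phi_e^X(n_0,\dots,n_{t-1})$ halts in $M$, it halts in fewer than $n_t$ steps.
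- $X$ is *$d$-good* on the block if at least $2^d(\ell+2)$ numbers $t$ are $d$-reflecting for $X$, and $\chi$ is $d$-generic over $X{\restriction}n_h$.

Call $X$ *tame* if, for each $d\in\omega$, it is $d$-good on some block.

Goodness gets stronger as $d$ increases, and requires $d<\ell$. So a tame set is $d$-good on arbitrarily late blocks. Reflection shows that tame sets are admissible. By the maximality in step 2, $Z$ is $(\ell-1)$-good on every block, and hence tame.

A *splitting map* is a map $\eta:2^{<\mathbb N}\to2^{<\mathbb N}$ such that $\eta(\sigma0)$ and $\eta(\sigma1)$ are always incomparable extensions of $\eta(\sigma)$. Note that $|\eta(\sigma)|\ge|\sigma|$. Let $\mathsf{SP}$ be the following statement: for every finite coloring of $2^{<\mathbb N}$, there are a splitting map $\eta$ and a color such that each $\eta(\sigma)$ has an extension of that color.

**Lemma 5.** No tame set computes an $\mathsf{SP}$-solution to our coloring.

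*Proof.* Suppose that a tame $X$ computes a solution $\eta$. Consider the machine that, on input $(n_0,\dots,n_{t-1})$, prints $\eta(\sigma)$ for all $\sigma$ with $|\sigma|\le n_{t-1}+w(n_{t-1})$. It always halts in $M$, by collection.

Take a late block on which $X$ is $0$-good, and $0$-reflecting numbers $\lambda_0<\dots<\lambda_\ell<t^*$. For each of these values of $t$, the printed strings have length below $n_t$ and are computed in fewer than $n_t$ steps. Put
$$V=\{\eta(\sigma){\restriction}n_{\lambda_\ell}:|\sigma|=n_{\lambda_\ell}\},\qquad
\Theta=\{\chi'\in\Omega:\chi'_\lambda\text{ is constant on }V\}.$$
Reflection at $t^*$ shows that $\Theta$ is $0$-definable from $X{\restriction}n_h$. Every $\eta(\sigma)$ has arbitrarily long extensions of the solution's color, so $\chi\in\Theta$ by (2). Hence $\Theta$ contains a $0$-cube $q$, with exceptional sets $E_{\lambda,k}$.

Fix a bit $a$, and let $\sigma_0$ be a string of length $n_{\lambda_0}$ beginning with $a$. Given $\sigma_{k-1}$ of length $n=n_{\lambda_{k-1}}$, consider the strings $\eta(\sigma_{k-1}\tau)$ with $|\tau|=w(n)$. They are pairwise incomparable and shorter than $n_{\lambda_k}$. Since $2^{w(n)}>|E_{\lambda,k}|$, one of them is a prefix of no member of $E_{\lambda,k}$. Extend the corresponding $\sigma_{k-1}\tau$ to a string $\sigma_k$ of length $n_{\lambda_k}$.

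The resulting string $x_a=\eta(\sigma_\ell){\restriction}n_{\lambda_\ell}$ lies in $V$ and extends no exceptional string for $\lambda$. Since $\eta(0)$ and $\eta(1)$ are shorter than $n_{\lambda_0}$, the strings $x_0$ and $x_1$ differ below $n_{\lambda_0}$. So some $u\in U_0$ gives $q(u)_\lambda(x_0)\ne q(u)_\lambda(x_1)$, contradicting $q(u)\in\Theta$. ∎

## 5. Adding homogeneous sets

**Proposition 6.** Let $X$ be tame, let $M=A_0\sqcup A_1$ be a partition into regular sets, and let $(C_x)_{x\in M}$ be uniformly $X$-computable. There is an unbounded set $G$, cohesive for $(C_x)$ and contained in $A_0$ or $A_1$, such that $X\oplus G$ is tame.

### Conditions

There are two kinds of *event*.

- A pair $(e,y)$ *fires* on a finite set $F$ if $\Phi_e^{X\oplus F}(y)$ halts in fewer than $\max F$ steps, where $\max\emptyset=0$.
- A number $u$ fires on $F$ if $F$ has an element $\ge u$.

Firing is preserved by end-extensions of $F$. For $F\subseteq[0,v)$, it is decidable from $X{\restriction}v$.

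A *part* is a finite object $\pi=(F_0,F_1,\Gamma_0,\Gamma_1)$, consisting of two *stems* $F_j$ and two sets $\Gamma_j$ of forbidden events. A finite set $Y$ above the stems is *safe* for $\pi$ if, for both $j$ and all $E\subseteq Y$, no event in $\Gamma_j$ fires on $F_j\cup E$.

A *condition* consists of:

- a number $u\in M$ and a list of parts $(\pi_\nu)_{\nu<k}$ coded in $M$, whose stems satisfy $F_j\subseteq A_j\cap[0,u)$;
- a number $v>M$ and a finite partition $(P_\nu)_{\nu<k}$ of $[u,v)$, with $P_\nu$ safe for $\pi_\nu$.

An *extension* is a condition with bound $u'\ge u$, together with a finite map assigning an old part as the *parent* of each new part. A new part must be obtained from its parent by adding numbers $\ge u$ to the stems and enlarging the forbidden sets.

**Lemma 7.** For every condition and $d\in\omega$, there are a late block and an extension with $u'=n_h$ such that each new part has a side $j<2$ with the following properties.

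(a) $F_j$ has an element $\ge u$.

(b) For at least $2^d(\ell+2)$ values of $t$, each event $(e,(n_0,\dots,n_{t-1}))$ with $e\le b_d$ either fires on $F_j\cap[0,n_t)$ or lies in $\Gamma_j$.

(c) $\chi$ is $d$-generic over $(X\oplus F_j){\restriction}n_h$.

*Proof.* Choose a late block on which $X$ is $(d+3)$-good. Call a number *small* if it is bounded by a standard computable function of $b_d$. In particular, $u$, $k$ and the code of the given list of parts are small.

Put $s=2^{d+1}(\ell+2)$, and choose $(d+3)$-reflecting numbers $t_1<\dots<t_s$. Put $c_r=n_{t_r-1}$ for $1\le r\le s$, and $c_{s+1}=n_h$. Let
$$\mathcal T_r=\{u\}\cup\{(e,(n_0,\dots,n_{t_r-1})):e\le b_d\},\qquad k_r=2^{r-1}k,\qquad L_r=2k_r(b_d+2).$$
Define small numbers $D_r$ by downward recursion. Put $D_{s+1}=1$, and obtain $D_r$ by applying
$$\phi_r(D)=D_{r+1}+k_r^{D_{r+1}}D$$
to $0$ exactly $L_r+1$ times.

**Step 1: states and moves.** A *state of level $r$*, for $1\le r\le s+1$, is a list of $k_r$ parts together with a *floor* $c\ge c_r$ exceeding all elements of the stems. The *initial state* is the given list, with floor $c_1$.

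The *split* $\xi^+$ of a state $\xi$ of level $r\le s$ replaces each part $\pi$ by two parts $\pi^0,\pi^1$. The part $\pi^j$ is obtained by adding to $\Gamma_j$ all events of $\mathcal T_r$ that do not fire on $F_j$. The split has level $r+1$ and floor $\max(c,c_{r+1})$.

A *probe* for $\xi$ is a sequence $\vec Y=(Y_x)_{x<D}$ of finite, possibly empty, subsets of $[c,\infty)$. An assignment $\alpha$ of its indices to the parts of a list is *safe* if $\bigcup_{\alpha(x)=\pi}Y_x$ is safe for $\pi$, for every part $\pi$. The probe *refutes* the list if it has no safe assignment. A *witness* for $\xi$ is a probe for $\xi$ of length $D_{r+1}$ that refutes the list of $\xi^+$.

Given a witness $\vec Y$, an assignment $\alpha$ to the parts of $\xi$, and a map $\beta:D_{r+1}\to2$, define the *successor* $\xi[\vec Y,\alpha,\beta]$ as follows. For each part $\pi$ and side $j$, look for
$$E\subseteq\bigcup\{Y_x:\alpha(x)=\pi,\ \beta(x)=j\}$$
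such that some event of $\mathcal T_r$ fires on $F_j\cup E$ but not on $F_j$. If there is one, add the least such $E$ to $F_j$. Then raise the floor to just above $\vec Y$. The successor has level $r$, and is defined only if some stem has grown.

Two facts follow.

- At most $L_r$ successor moves can be made in a row, since each fires a new event of $\mathcal T_r$ on one of the $2k_r$ stems.
- If $\alpha$ is safe, the successor is defined for every $\beta$. Otherwise $x\mapsto\alpha(x)^{\beta(x)}$ would be a safe assignment for $\xi^+$.

An *$r$-diagram*, for $r\le s$, is a finite function $R$ assigning witnesses to some states of level at most $r$, subject to two requirements:

- each state in its domain is *reachable* from the initial state by moves $\xi\mapsto\xi^+$ and $\xi\mapsto\xi[R(\xi),\alpha,\beta]$;
- the witnesses at each level $r'<r$ lie in $I_{t_{r'}}$.

Its designated sets are the sets in its witnesses. Its *size* is $(x_1,\dots,x_r)$, where $x_{r'}$ counts the states of level $r'$ in its domain.

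A reachable state is specified by at most $\sum_r(L_r+1)$ moves, each chosen from a small number of possibilities. So a single small number $B$ bounds all entries of all sizes.

**Step 2: a maximal unavoidable size.** Define
$$K_r(0)=1,\qquad K_r(g+1)=\bigl(2k\,K_r(g)^s\bigr)^{m_{t_r}} .$$
These numbers are nondecreasing in $r$ and $g$. For $\vec x$ of length $r$ and $y\ge c_r$, let $\Psi(\vec x,g,y)$ be the following statement.

> Every partition of $[0,y)$ with at most $K_{r'}(g)$ cells meeting $I_{t_{r'}}$ for each $r'<r$, and at most $K_r(g)$ cells meeting $[c_r,y)$, is fitted by an $r$-diagram of size $\vec x$ whose sets lie below $y$.

This statement is preserved by increasing $y$ or decreasing $g$. For small $\vec x$ and $g$, it is primitive recursively decidable from $y$, $X{\restriction}y$, the numbers $n_0,\dots,n_{t_r-1}$, and small parameters. Apply reflection at $t_r$ to the machine that searches for such a $y$ and prints it in unary. This gives
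$$\Psi(\vec x,g,y)\text{ for some }y\in M\ \Longrightarrow\ \Psi(\vec x,g,n_{t_r}).\tag{3}$$

Let $\vec x(g)$ be the lexicographically greatest vector of length $s$ satisfying $\Psi(\vec x(g),g,n_{t_s})$. It exists because the empty diagram fits every partition. It is nonincreasing in $g$ and takes at most $(B+1)^s$ values. So there is a small $g$ with
$$\vec x(g)=\vec x(g+1)=:\vec x .$$

For $r\le s$, put $\vec x^{\,r}=(x_1,\dots,x_{r-1},x_r+1)$. Then $\Psi(\vec x^{\,r},g,n_{t_r})$ fails, since otherwise padding $\vec x^{\,r}$ with zeros would contradict maximality. By (3), $\Psi(\vec x^{\,r},g,y)$ fails for all $y\ge c_r$ in $M$.

By overspill, there is $v'$ with $M<v'\le v$ at which all $s$ of these statements fail. Choose partitions $\mathcal P_1,\dots,\mathcal P_s$ of $[0,v')$ witnessing the failures. Let $\mathcal P$ be the partition of $[u,v')$ obtained as the common refinement of these partitions, the partition $(P_\nu)$, and the partition into $\hat A_0$ and its complement.

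At most $2kK_r(g)^s$ cells of $\mathcal P$ meet $I_{t_r}$, and at most $2kK_s(g)^s$ meet $[c_s,v')$.

**Step 3: a generic diagram.** Let $\mathcal R$ be the family of $s$-diagrams of size $\vec x$ whose sets lie below $n_{t_s}$. Use the bound $2kK_r(g)^s$ on $I_{t_r}$, and the trivial bound $n_t$ on every other $I_t$. By $(*)$, these data are $(d+1)$-definable from $X{\restriction}n_h$.

The statement $\Psi(\vec x,g+1,n_{t_s})$ supplies the hypothesis of Lemma 4, applied with $d+1$ in place of $d$. We obtain $R\in\mathcal R$ fitting $\mathcal P$ such that
$$\chi\text{ is }(d+1)\text{-generic over }(X{\restriction}n_h,R).\tag{4}$$

**Step 4: following the diagram.** Call a state *$D$-sound* if its stems satisfy $F_j\subseteq A_j$, and no probe for it of length $D$ that fits $\mathcal P$ refutes its list. The initial state is $D$-sound for every $D$, because $\mathcal P$ refines $(P_\nu)$.

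*Claim 1. Let $\xi\notin\operatorname{dom}R$ be a reachable state of level $r\le s$, with all stems $F_j\subseteq A_j$. Then $\xi^+$ is $D_{r+1}$-sound.*

Otherwise $\xi$ has a witness fitting $\mathcal P$. Add it to the restriction of $R$ to levels at most $r$. The result is an $r$-diagram of size $\vec x^{\,r}$ fitting $\mathcal P_r$, which is impossible.

*Claim 2. If $\xi\in\operatorname{dom}R$ has level $r$ and is $\phi_r(D)$-sound, then some $\xi[R(\xi),\alpha,\beta]$ is $D$-sound.*

Write $\vec Y=R(\xi)$. There is an assignment $\alpha$ of $\vec Y$ that extends to a safe assignment of $\vec Y{}^\frown\vec Y'$, for every probe $\vec Y'$ of length $D$ that lies above $\vec Y$ and fits $\mathcal P$. If there were none, we could choose a counterexample for each of the $k_r^{D_{r+1}}$ assignments. Concatenating them all with $\vec Y$ would give a refuting probe of length $\phi_r(D)$.

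In particular, $\alpha$ is safe. Since $\vec Y$ fits $\mathcal P$, we can choose $\beta$ with $Y_x\subseteq A_{\beta(x)}$. The successor $\xi[\vec Y,\alpha,\beta]$ is then defined, and its stems satisfy $F_j\subseteq A_j$. Any safe extension of $\alpha$ to $\vec Y{}^\frown\vec Y'$ restricts to a safe assignment of $\vec Y'$ for this successor. This proves Claim 2.

Now start from the initial state, arguing by induction in $N$. At level $r$ we begin with a $D_r$-sound state, and apply Claim 2 as long as the current state lies in $\operatorname{dom}R$. The definition of $D_r$ allows $L_r+1$ applications, but at most $L_r$ successor moves are possible. So we leave $\operatorname{dom}R$, and Claim 1 takes us to level $r+1$. We end at a reachable $1$-sound state of level $s+1$, with floor $n_h$.

**Step 5: the extension.** Restrict $\mathcal P$ to $[n_h,v')$. For each nonempty cell, use $1$-soundness to choose a part of the final state for which that cell is safe. The number of cells lies in $M$. So these cells and parts form an extension of the given condition, each part having its original ancestor as parent.

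Fix one of the new parts. It arose through $s$ splits, with sides $j_1,\dots,j_s$. Some side $j$ occurs at least $s/2=2^d(\ell+2)$ times.

Suppose $j_r=j$. At that split the stems lay below $n_{t_r}$. So every event of $\mathcal T_r$ either fires on $F_j\cap[0,n_{t_r})$ or belongs to $\Gamma_j$. This gives (b). The event $u$ cannot belong to $\Gamma_j$, because a nonempty subset of $[n_h,v')$ is safe. This gives (a).

Finally, $F_j$ is obtained primitive recursively from $R$, $X{\restriction}n_h$, the numbers $n_t$, and small parameters, including the sequence of moves and the position of the part. By $(*)$, everything $d$-definable from $(X\oplus F_j){\restriction}n_h$ is $(d+1)$-definable from $(X{\restriction}n_h,R)$. So (4) gives (c). ∎

*Proof of Proposition 6.* We first describe how to make progress on cohesiveness. Given a condition and $a\in M$, subdivide each $P_\nu$ according to the output of the computation of $(C_x(y))_{x<a}$. A number $y>M$ on which this computation diverges is given an arbitrary pattern. Give each nonempty piece a copy of $\pi_\nu$. On both sides of that copy, forbid the event that searches the stem for some $y\ge u$ whose computed pattern differs from that of the piece. Each piece remains safe, so this is an extension.

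Start with one empty part. For $d=0,1,2,\dots$, apply this operation with $a=a_d$, and then Lemma 7 with $d$. By saturation, we can choose one part from each condition so that each is the parent of the next. Along this sequence, one side $j$ is supplied by Lemma 7 for infinitely many $d$. Let $G\subseteq A_j$ be the union of the stems on that side.

At each stage, $G{\restriction}u$ is the current stem. So $G$ is regular, and it is unbounded by (a). An event forbidden on side $j$ fires on none of these stems, so the corresponding computation diverges in $M$ with oracle $X\oplus G$. Hence $G$ is cohesive. By (b) and (c), $X\oplus G$ is $d$-good on some block for infinitely many $d$, so it is tame. ∎

### Proof of Theorem A

Proposition 6 adds cohesive sets while preserving tameness. If a tame $X$ computes a stable coloring of pairs, the partition by limit colors is $\Delta_2(X)$, and hence regular. The proposition gives an unbounded $G$ with a single limit color. Using $\mathsf B\Sigma_2(X\oplus G)$, the usual greedy thinning computes a homogeneous set.

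By Lemmas 2 and 5, there is a model of $\mathsf{RCA}_0+\mathsf{COH}+\mathsf{SRT}^2_2+\neg\mathsf{SP}$. Cohesiveness and stable Ramsey's theorem together imply $\mathsf{RT}^2_2$ over $\mathsf{RCA}_0$ [1].

Clearly $\mathsf{TT}^1$ implies $\mathsf{SP}$. Also, $(\aleph_0,\eta)^2$ implies $(\eta)^1_{<\infty}$: give a pair color $1$ when its points have the same color [8]. It remains to prove in $\mathsf{RCA}_0$ that $(\eta)^1_{<\infty}$ implies $\mathsf{SP}$.

Order $2^{<\mathbb N}$ by $\sigma0\tau<\sigma<\sigma1\tau'$. This order is isomorphic to $\mathbb Q$, and the set of extensions of any string is convex. Let $H$ be monochromatic and densely ordered. Call a string *wide* if it has two extensions in $H$. This is a $\Sigma^0_1$ property, and the empty string has it.

If $\tau$ is wide, choose $x<x'<y$ in $H$ extending $\tau$, and fix $n>|x'|$. Both $H\cap(x,x')$ and $H\cap(x',y)$ have arbitrarily large finite subsets. So each contains two strings with a common prefix of length $n$. These two prefixes are wide extensions of $\tau$. They are distinct, because the extensions of a string of length $n$ form a convex set omitting $x'$.

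Thus every wide string has two incomparable wide extensions. Primitive recursion now gives a splitting map with wide values, which is an $\mathsf{SP}$-solution. ∎

## 6. Bounded Ramsey's theorem

We prove Theorem B using a new cut $M$ and a new notion of tameness. Call a 2-coloring of pairs *pentagon-free* if its color-1 graph has no induced 5-cycle. Comparability graphs have this property, since the orientations along an induced 5-cycle would have to alternate. So Ramsey's theorem for pentagon-free colorings implies $\mathsf{CAC}$.

### Large graphs

Given numbers $b_0,b_1,\dots$, define largeness for finite graphs, identifying vertex sets with induced subgraphs.

- A graph is *$0$-large* if it has an edge.
- It is *$(d+1)$-large* if every pentagon-free coloring of its pairs of vertices has a homogeneous set that cannot be covered by $2b_d+3$ sets that are not $d$-large.

Largeness passes to supersets. Using a constant coloring, we see that a $(d+1)$-large graph cannot be covered by $2b_d+3$ sets that are not $d$-large. In particular it is $d$-large, and singletons are never large.

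**Lemma 8.** For every $d$ there is a triangle-free $d$-large graph.

*Proof.* We use the Nešetřil–Rödl theorem [13]: for finite ordered triangle-free graphs $A,B$ and any $c$, there is a finite ordered triangle-free graph in which every $c$-coloring of the induced copies of $A$ is constant within some induced copy of $B$.

Let $H$ be triangle-free and $d$-large. Applying the theorem to vertices gives a triangle-free $H_1$ such that every cover of $H_1$ by $2b_d+3$ sets has a member containing a copy of $H$. Let $H_2$ be the disjoint union of $H_1$ and a 5-cycle.

Now apply the theorem to edges and to nonedges. We get a triangle-free $H_3$ such that every 2-coloring of its pairs is constant on the edges, and constant on the nonedges, of some induced copy of $H_2$. For a pentagon-free coloring the two constants agree, because the 5-cycle is self-complementary. So $H_3$ is $(d+1)$-large. ∎

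Each block will have numbers $b_0\ll\dots\ll b_\ell$ and an $(\ell+1)$-large triangle-free graph $H$. For $d\le\ell$, define a set $V_d^X\subseteq H$ as follows. For each $e\le b_d$, let machine $e$, with oracle $X$ and input $H$, enumerate vertices one at a time. Stop it just before its enumerated set would become $d$-large. Let $V_d^X$ be the union of these $b_d+1$ sets. It is never $(d+1)$-large, and it increases with $d$.

### The instance

Fix a nonstandard $\kappa$. Now $Z$ codes $\kappa$ triangle-free graphs on $M$, called *layers*. Row $y$ specifies, in each layer, a label for $y$ and the neighbors of $y$ below $y$.

At stage $i$, suppose that $u$ rows have been built. Put $\ell=i$. Choose $b_0\ll\dots\ll b_\ell$, where $a_i=b_0\gg$ a code for $\kappa$ and everything built so far, and choose $H$ by Lemma 8.

Layer $i$ now *visits* the vertices of $H$ in turn. While it visits $v$, each new $y$ gets label $v$ and is joined to exactly those $x\in[u,y)$ whose labels are adjacent to $v$ in $H$. This keeps the layer triangle-free. Earlier layers stay at their final vertices. Later layers may be extended in any triangle-free way.

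If some finite extension made while visiting $v$ enumerates $v$ into $V_\ell^Z$, take it and move to the next vertex. Since $V_\ell^Z$ cannot be all of $H$, we reach a vertex $v^*$ for which no such extension exists. Layer $i$ visits $v^*$ forever. End the stage with an extension maximizing the number of $e\le b_0$ for which $\Phi_e(0)$ halts on it.

Call $X$ *$d$-good* on a block if $v^*\notin V_d^X$. Call $X$ *tame* if it is admissible, computes $Z$, and for each $d\in\omega$ is $d$-good on some block, and hence on arbitrarily late blocks. By construction, $Z$ is tame. If $X$ is $d$-good on a block, then:

$(\dagger)$ every subset of $H$ that contains $v^*$ and is enumerated from $X$ and $H$ with an index at most $b_d$ is $d$-large.

Let the $\mathsf{BRT}^2_2$-instance be the union of the layers. Its cliques are smaller than the $\kappa$-color Ramsey number for triangles, which lies in $M$.

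Suppose that a tame $X$ computes an unbounded independent set $G$. Take a late block $i$ on which $X$ is $0$-good. The layer-$i$ labels of the elements of $G\setminus[0,u)$ form an independent subset of $H$ containing $v^*$. This set is $X$-enumerable with an index at most $b_0$, contradicting $(\dagger)$.

By Lemma 2, Theorem B now follows from the next two lemmas.

**Lemma 9.** If $X$ is tame and $T$ is an infinite $X$-computable binary tree, then $T$ has a path $P$ with $X\oplus P$ tame.

*Proof.* We build infinite $X$-computable trees $T=T_0\supseteq T_1\supseteq\cdots$. Computations with oracle $X\oplus\sigma$ are run for $|\sigma|$ steps. Given $T_d$, take a late block on which $X$ is $(d+1)$-good, and put
$$V=\{v:\exists n\ \forall\sigma\in T_d\cap\{0,1\}^n\ \ v\in V_d^{X\oplus\sigma}\}.$$
This set is $X$-enumerable with an index at most $b_{d+1}$. By Lemma 1, a single $n$ works for all its members. So $V$ lies in some $V_d^{X\oplus\sigma}$ and is not $(d+1)$-large. By $(\dagger)$, $v^*\notin V$. Hence the tree
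$$T^*=\{\sigma\in T_d:v^*\notin V_d^{X\oplus\sigma}\}$$
is infinite.

Choose a maximal $D\subseteq[0,b_0]$ such that
$$T_{d+1}=\{\sigma\in T^*:\Phi_e^{X\oplus\sigma}(0)\text{ halts for no }e\in D\}$$
is infinite. This is possible because the family of such $D$ is bounded and $\Pi_1(X)$, and hence finite.

By saturation, the trees have a common regular path $P$. On the block used at stage $d$, the set $X\oplus P$ is $d$-good. By maximality, its jump meets $[0,b_0]$ in exactly the complement of $D$. So $X\oplus P$ is tame. ∎

**Lemma 10.** If a tame $X$ computes a pentagon-free coloring $f$, then $f$ has an unbounded homogeneous set $G$ with $X\oplus G$ tame.

*Proof.* We use conditions $(F_0,F_1,Y,X^*)$. Here $X^*$ is tame and computes $X$ and $Y$, the set $Y$ is unbounded and lies above the finite sets $F_j$, and $F_j\cup\{y\}$ is homogeneous of color $j$ for all $y\in Y$. Start with $(\emptyset,\emptyset,M,X)$.

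Given a condition and $d$, take a late block on which $X^*$ is $(d+1)$-good. With events as in Section 5, let
$$\mathcal T=\{b_0\}\cup\{(e,0):e\le b_0\}.$$
For finite $F$, let $V(F)$ be the part of $V_d^{X\oplus F}$ enumerated in fewer than $\max F$ steps.

We $X^*$-computably enumerate distinct vertices $v_0,v_1,\dots$ of $H$, together with bounds $b_0=u_0<u_1<\cdots$. At step $k$, for each $\tau:[0,u_k)\to2$, make the following definitions.

- $Y_\tau$ is the set of $y\in Y$ with $y\ge u_k$ and $f(x,y)=\tau(x)$ for all $x<u_k$.
- A *$\tau$-stem* is a pair $(j,F)$ such that $F_j\subseteq F\subseteq F_j\cup(Y\cap[u_0,u_k))$, the set $F$ is homogeneous of color $j$, and $\tau$ equals $j$ on $F$.
- A nonempty $C\subseteq Y_\tau$ *serves* $v$ if, for every $\tau$-stem $(j,F)$, there is a finite, possibly empty, $E\subseteq C$, homogeneous of color $j$, such that either $v\in V(F\cup E)$ or some event of $\mathcal T$ fires on $F\cup E$ but not on $F$.

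Search for a new vertex $v_k$, a map $\tau_k$, and a bound $u_{k+1}$ such that every partition of $Y_{\tau_k}\cap[0,u_{k+1})$ into at most $2^{|H|}$ cells has a cell serving $v_k$. By $\Sigma_1(X^*)$-induction, there is a final search, which never succeeds. Let $V$ be the set of enumerated vertices.

*Claim. $V$ is not $(d+1)$-large.*

Partition $Y_{\tau_k}\cap[0,u_{k+1})$ according to the values of all $\tau_l$ with $l>k$, and choose a cell $C_k$ serving $v_k$. For $k<l$, the coloring $f$ is constant on $C_k\times C_l$. This induces a coloring of the pairs of $V$, which is pentagon-free because it is a copy of $f$ on a set of representatives.

Let $V'\subseteq V$ be homogeneous, say of color $j$. Starting with $F_j$, pass through the $v_k\in V'$ in order, each time adding a set $E\subseteq C_k$ given by the definition of serving. This is possible because the current set, paired with $j$, is always a $\tau_k$-stem.

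At most $b_0+2$ of these steps fire a new event. All other members of $V'$ lie in $V(F)$, where $F$ is the final set. So $V'$ is covered by $(b_0+2)+(b_d+1)\le2b_d+3$ sets that are not $d$-large. This proves the claim.

The enumeration of $V$ has an index at most $b_{d+1}$, so $v^*\notin V$ by $(\dagger)$. At the final search, use $\mathsf B\Sigma_2(X^*)$ to choose $\tau$ with $Y_\tau$ unbounded. Every initial segment of $Y_\tau$ has a partition into at most $2^{|H|}$ cells, none serving $v^*$. These partitions form an infinite $X^*$-computable tree with bounded branching. By Lemma 9, some tame $X^{**}\ge_TX^*$ computes a path through it.

By Lemma 1, the resulting partition of $Y_\tau$ has an unbounded cell $C$. No initial segment of $C$ serves $v^*$. So, by collection, there is a single $\tau$-stem $(j,F)$ for which no $E\subseteq C$ works. Replace $F_j$, $Y$ and $X^*$ by $F$, $C$ and $X^{**}$.

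Every later stem $F'$ on side $j$ satisfies $v^*\notin V(F')$, and fires the same events of $\mathcal T$ as $F$. Also, $F$ already has an element $\ge b_0$, since otherwise a singleton from $C$ would fire a new event.

Do this for $d=0,1,2,\dots$. Some side $j$ is chosen infinitely often; let $G$ be the union of its stems. Then $G$ is regular, unbounded and homogeneous. At each stage where $j$ is chosen, $X\oplus G$ is $d$-good on the block used, and its jump up to $b_0$ is determined by the finite stem $F$. So $X\oplus G$ is tame. ∎

This completes the proof of Theorem B.

## 7. What remains open

The forcing in Section 5 does not add the partitions $\mathcal P$ to the model, and we have not shown that weak König's lemma preserves the tameness of Section 4. So we do not decide whether $\mathsf{WKL}_0+\mathsf{RT}^2_2$ proves $\mathsf{TT}^1$. Our model is nonstandard, so we also do not decide whether every $\omega$-model of $\mathsf{RT}^2_2$ satisfies the Erdős–Rado theorem.

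## References

1. P. Cholak, C. Jockusch, T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symbolic Logic 66 (2001).
2. C. T. Chong, W. Li, W. Wang, Y. Yang, *On the strength of Ramsey's theorem for trees*, Adv. Math. 369 (2020).
3. C. T. Chong, T. Slaman, Y. Yang, *The metamathematics of stable Ramsey's theorem for pairs*, J. Amer. Math. Soc. 27 (2014); *The inductive strength of Ramsey's theorem for pairs*, Adv. Math. 308 (2017).
4. C. T. Chong, W. Wang, Y. Yang, *Conservation strength of the infinite pigeonhole principle for trees*, arXiv:2110.06026.
5. J. Chubb, J. Hirst, T. McNicholl, *Reverse mathematics, computability, and partitions of trees*, J. Symbolic Logic 74 (2009).
6. J. Corduan, M. Groszek, J. Mileti, *Reverse mathematics and Ramsey's property for trees*, J. Symbolic Logic 75 (2010).
7. E. Fadell, S. Husseini, *An ideal-valued cohomological index theory with applications to Borsuk–Ulam and Bourgin–Yang theorems*, Ergodic Theory Dynam. Systems 8* (1988).
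8. E. Frittaion, L. Patey, *Coloring the rationals in reverse mathematics*, arXiv:1508.00752.
9. Hwang, $\Pi^1_1$-conservation of $\mathsf{RT}^2_2$ over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ (2026), as reported in [15, §1.1].
10. Q. Le Houérou, L. Patey, *The reverse mathematics of bounded Ramsey's theorem for pairs*, arXiv preprint, September 2025.
11. Q. Le Houérou, L. Levy Patey, K. Yokoyama, *Conservation of Ramsey's theorem for pairs and well-foundedness*, Trans. Amer. Math. Soc. 378 (2025).
12. J. Liu, *$\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$*, J. Symbolic Logic 77 (2012).
13. J. Nešetřil, V. Rödl, *Partitions of finite relational and set systems*, J. Combin. Theory Ser. A 22 (1977).
14. L. Patey, *The strength of the tree theorem for pairs in reverse mathematics*, arXiv:1505.01057.
15. L. Patey, *The first-order part of the Ordered Variable Word theorem*, arXiv:2610.27643.
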